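# Approximating Multiple-Choice Knapsack in Quadratic and Subquadratic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Multiple-Choice Knapsack, where $n$ items come in $m$ groups and at most one item may be taken from each group. For 0-1 Knapsack, in which all groups are singletons, an $\tilde O(n+(1/\varepsilon)^2)$-time FPTAS is known [Chen, Lian, Mao and Zhang '24][Mao '24], and truly subquadratic schemes have followed. For general groups, the known schemes take $\tilde O(nm/\varepsilon)$ time or perform $m$ convolutions of length $1/\varepsilon$. This leads to the following question.

> Can the dependence on the number of groups be removed?

We show that it can, by giving an FPTAS with running time $\tilde O(n+(1/\varepsilon)^2)$. The running time becomes truly subquadratic in $1/\varepsilon$ as soon as the input size is. If the capacity may be exceeded by a factor of $1+\varepsilon$, it drops to $\tilde O(n+n^{1/12}(1/\varepsilon)^{11/6})$. The method uses neither proximity bounds nor additive combinatorics.

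## 1 Introduction

An instance of Multiple-Choice Knapsack consists of a capacity $t$ and $n$ items, divided into $m$ groups. Every item has a non-negative integer weight and profit. A solution takes at most one item from each group, and $\mathrm{OPT}$ is the largest profit of a solution of weight at most $t$. An FPTAS returns a solution of weight at most $t$ and profit at least $\mathrm{OPT}/(1+\varepsilon)$. A *weak approximation scheme* has the same profit guarantee but may use weight $(1+\varepsilon)t$.

Solving this problem for all capacities amounts to computing the $(\max,+)$-convolution of $m$ monotone step functions. That operation is the merging step of many recent Knapsack algorithms.

Lawler [Law79] gave an $O(n\log n+nm/\varepsilon)$-time FPTAS. Chan's divide-and-conquer [Cha18] gives $\tilde O(n+m/\varepsilon^2)$, and Bringmann, Fischer and Nakos [BFN26] recently proved this bound for the minimization version. For weak approximation, the merging lemma of Chen, Lian, Mao and Zhang [CLMZ25] gives $\tilde O(n+m/\varepsilon^{3/2})$. The last three algorithms perform one convolution of length about $1/\varepsilon$ per group.

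Much more is known for 0-1 Knapsack. It has an $\tilde O(n+(1/\varepsilon)^2)$-time FPTAS [CLMZ24, Mao24] and an $\tilde O(n+(1/\varepsilon)^{7/4})$-time weak approximation scheme [CLMZ25]. A truly subquadratic FPTAS requires a truly subquadratic algorithm for $(\min,+)$-convolution [KPS17, CMWW19]. Alman and Vassilevska Williams [AVW26] found such an algorithm, and a truly subquadratic FPTAS followed [CLMZ26].

These 0-1 algorithms sort the items into classes by size or efficiency and treat the classes independently. With multiple choice, one group may contain items of every class, and these items exclude one another. To our knowledge, even the quadratic bound was open in this setting.

**Our contribution.** We remove the factor $m$. Below, $\tilde O(\cdot)$ hides factors polylogarithmic in $n$, $1/\varepsilon$ and the largest input number. All algorithms are randomized and succeed with high probability.

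**Theorem 1.** *Multiple-Choice Knapsack has an FPTAS with running time $\tilde O(n+(1/\varepsilon)^2)$.*

When $n$ and $m$ are of order $1/\varepsilon$, the bounds of Lawler and Chan are both cubic. We can also go below quadratic time. Call $\rho\in[1,2]$ a *convolution exponent* if the $(\min,+)$-convolution of two length-$N$ sequences of $B$-bit integers can be computed, with bounded error, in $N^\rho\,\mathrm{poly}(B,\log N)$ time. Some $\rho<2$ is a convolution exponent [AVW26]; see [Zho26, CMZ26] for long integers.

**Theorem 2.** *Let $\rho$ be a convolution exponent and let $\theta=(2-\rho)/6$. Multiple-Choice Knapsack has*

1. *an FPTAS with running time $\tilde O(n+n^{\theta}(1/\varepsilon)^{2-2\theta})$, and*
2. *a weak approximation scheme with running time $\tilde O(n+n^{1/12}(1/\varepsilon)^{11/6})$.*

In the second term of each bound, $n$ may be replaced by $\min\{n,m/\varepsilon\}$. Thus, for any constant $\gamma>0$, that term is truly subquadratic if $n\le(1/\varepsilon)^{2-\gamma}$ or $m\le(1/\varepsilon)^{1-\gamma}$.

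The FPTAS handles all capacities at once.

**Theorem 3.** *Within the time bound of Theorem 1 or Theorem 2(1), one can compute $\tilde O(1/\varepsilon)$ weight–profit pairs with two properties. For every solution of weight $w$ and profit $p$, some pair has weight at most $w$ and profit at least $p/(1+\varepsilon)$. For every pair, some solution has no more weight and no less profit.*

Theorem 1 also gives a short new proof of the quadratic FPTAS for 0-1 Knapsack. For that special case, the exponents in Theorem 2 are weaker than those of [CLMZ25, CLMZ26], and we do not improve on them.

### 1.1 Technical Overview

We merge the groups along a binary tree, as in [Cha18]. Normalize $\mathrm{OPT}$ to about $1$, and consider a level with $k$ nodes.

**Local Convexification.** Suppose that each node contributes profit about $1/k$. Rounding errors add up, so each node needs precision $\varepsilon/k$. Its table has $1/\varepsilon$ entries, and the level costs $k/\varepsilon^2$.

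We cut the profit axis into blocks of width about $\varepsilon$, independent of $k$, and replace each table by its convex hull inside every block. This creates points that correspond to no solution. However, the fractional choices of all $k$ nodes can be rounded together, at a total loss of one block width. This is the one-dimensional Shapley–Folkman argument [Sta69].

A table now has only $1/(k\varepsilon)$ convex pieces, each with $k$ entries. Two convex pieces merge in linear time, so the whole level costs $1/\varepsilon^2$.

**Errors Proportional to Products.** A few nodes may contribute much more than $1/k$, and we do not know which. We place the groups at the leaves in random order. If the children of a node contribute $x$ and $x'$, the products $kxx'$ have expected sum $O(1)$ over the level. We may therefore allow an error of about $\varepsilon kxx'$ at that node. The merges with many pairs of blocks are exactly those that get a coarse precision, and the two effects cancel.

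**Going Below Quadratic Time.** When the precision is fine, a convex piece can be described by the square root of its number of entries, as in Dudley's approximation of convex bodies [Dud74]. When the precision is coarse, a fast convolution algorithm applies. The remaining case occurs deep in the tree, where the size of the tables is controlled by the input size.

**Our Main Technical Contribution.** Random partitions [Bri17, DJM23] and convolutions of convex or nearly convex functions (see [BC23]) are established tools for Knapsack. The new ingredients are convexification at one fixed width on every level of the tree, and the error allocation above. The first makes the tables piecewise convex without any structure theorem for optimal solutions. The second handles items of all sizes in a single tree.

### 1.2 Further Related Work

**Restricted Shortest Paths.** Multiple-Choice Knapsack is a restricted shortest path problem on a path with parallel edges. Near-linear-time approximation was recently obtained for general directed graphs [Ash26]. In that generality, SETH rules out a running time of the form $\tilde O(n)+\mathrm{poly}(1/\varepsilon)$, even for sparse graphs [ABHS22].

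### 1.3 Paper Outline

Section 2 fixes notation, and Section 3 reduces the theorems to one problem. Section 4 provides four subroutines. Section 5 proves the quadratic bound, and Section 6 improves it.

## 2 Preliminaries

We assume $0<\varepsilon\le1$. We add an item of weight and profit zero to each group, so that a solution picks exactly one item per group. Let $U\ge 2$ bound all input numbers. Every number stored by our algorithms is a rational with $O(\log(nU/\varepsilon))$ bits.

We represent items and solutions by points $q=(x(q),y(q))$, and call the coordinates *abscissa* and *height*. The height is the weight. The profit $\pi(q)$ depends on the mode:

- in *exact mode*, $\pi(q)=x(q)$;
- in *weak mode*, $\pi(q)=x(q)-y(q)$.

**Definition 4.** A point $q'$ *dominates* $q$ if $y(q')\le y(q)$ and $\pi(q')\ge\pi(q)$. It *tracks* $q$ with error $(e,f)$ if
$$x(q)-e\le x(q')\le x(q)\qquad\text{and}\qquad y(q')\le y(q)+f.$$
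A set tracks $q$ if one of its points does.

Domination is transitive and is preserved by addition. In both modes, it follows from $x(q')\ge x(q)$ and $y(q')\le y(q)$. Tracking errors add up under addition and under composition.

A *chain* is the graph of a non-decreasing, convex, piecewise linear function on a closed interval, possibly a single point. Its *width* is the length of the interval, and $|C|$ is its number of vertices.

The sum $C\oplus D$ of two chains is the lower boundary of their Minkowski sum. It starts at the sum of their left endpoints and uses the edges of both chains in order of slope. Hence it is a chain with at most $|C|+|D|$ vertices, and it is computable in linear time. Every point of $C\oplus D$ is the sum of a point of $C$ and a point of $D$. Conversely, $C\oplus D$ tracks every such sum without error.

The following result is needed only for Theorem 2(2).

**Lemma 5** ([CDXZ22]). *The $(\min,+)$-convolution of two non-decreasing length-$N$ sequences with integer entries in $[0,O(N)]$ can be computed in $\tilde O(N^{3/2})$ time with high probability.*

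## 3 Reducing the Problem

Add trivial groups until their number is $M=2^H$, with $H\ge1$. We use three powers of two:

- $\delta$, the largest one that is at most $\varepsilon/(16(H+8))$;
- $\Lambda$, the one in $[2H,4H)$;
- $\xi=\delta^3/(8\Lambda M)$.

A point is *aligned* if its abscissa is a multiple of $\xi$.

> **The reduced problem.** We are given $M$ groups with $O(n)$ points in total, all in $[0,1]\times[0,U]$. Every coordinate is a multiple of $\xi$, and every group contains $(0,0)$. A solution is a choice of one point per group, identified with the sum of these points. Compute a set $Q$ of at most $1/\delta$ points such that:
>
> **(A)** Given $q\in Q$, one can recover, within the same time bound, a solution $z$ with $y(z)\le y(q)$ and $\pi(z)\ge\pi(q)-(H+1)\delta$.
>
> **(B)** For every fixed solution $z$ with $x(z)\le1$, with probability at least $3/4$, some $q\in Q$ has $x(q)\ge x(z)-3\delta$ and $y(q)\le y(z)+3\delta$.

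**Lemma 6.** *Suppose that the reduced problem can be solved in time $T$. In exact mode, this gives an FPTAS and the pairs of Theorem 3 in time $\tilde O(n+T)$. In weak mode, it gives a weak approximation scheme in time $\tilde O(n+T)$.*

*Proof.* For a single capacity, discard the items heavier than $t$. We may assume $t,\mathrm{OPT}\ge1$. The linear relaxation yields a number $Y\in[\mathrm{OPT},2\,\mathrm{OPT}]$ in $O(n\log n)$ time [KPP04, Chapter 11]. All rounding below is to multiples of $\xi$, so it changes the total profit or weight of a solution by at most $M\xi\le\delta$ after scaling. Independent repetitions amplify the success probability.

*FPTAS.* Map an item of profit $p$ and weight $w$ to $(p/Y,w)$, with the abscissa rounded down. Among the points of $Q$ of height at most $t+3\delta$, take the most profitable and apply (A). The resulting solution has integer weight less than $t+1$, so it is feasible. If (B) holds for an optimal solution, its profit is at least
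$$\mathrm{OPT}-(H+5)\delta Y\ge(1-\varepsilon/2)\mathrm{OPT}\ge\mathrm{OPT}/(1+\varepsilon).$$

*Weak scheme.* Let $\bar p$ be $p/(4Y)$ rounded down, and let $\bar w$ be $w/(4t)$ rounded up. Map the item to $(\bar p+\bar w,\bar w)$. An optimal solution becomes a point $z$ with
$$x(z)\le1,\qquad y(z)\le\tfrac14+\delta,\qquad \pi(z)\ge\mathrm{OPT}/(4Y)-\delta.$$
Take the most profitable $q\in Q$ of height at most $1/4+4\delta$. If (B) holds, then $\pi(q)\ge\pi(z)-6\delta$. Now (A) gives a solution of weight at most $(1+16\delta)t$ and profit at least $\mathrm{OPT}-4(H+8)\delta Y\ge(1-\varepsilon/2)\mathrm{OPT}$.

*All capacities.* For each power of two $Y$ with $1\le Y\le2mU$, discard the items of profit greater than $Y$ and use the mapping of the FPTAS. Run the algorithm $O(\log(nU/\varepsilon))$ times. For every returned $q$, output weight $\lfloor y(q)\rfloor$ and profit $\max\{0,x(q)-(H+1)\delta\}\,Y$. Also output $(0,0)$. By (A), each pair is dominated by a solution.

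For each integer $i\le1/\delta$, fix a lightest solution with profit in $[i\delta Y,Y]$, if there is one. With high probability, (B) holds in some run for each of these solutions. A solution of profit $p\in(Y/2,Y]$ is then matched, through $i=\lfloor p/(\delta Y)\rfloor$, by a pair of no greater weight and profit at least $p-(H+6)\delta Y\ge p/(1+\varepsilon)$. ∎

To replace $n$ by $m/\varepsilon$ in Theorem 2, first keep in each group only the lightest item of each profit range $[(1+\varepsilon)^i,(1+\varepsilon)^{i+1})$. This leaves $\tilde O(1/\varepsilon)$ items per group and loses a factor of $1+\varepsilon$, which is absorbed by rescaling $\varepsilon$.

## 4 Algorithmic Ingredients

### 4.1 Convexifying Inside Blocks

The *blocks* are the intervals $[j\delta,(j+1)\delta]$ for $0\le j<1/\delta$. A *table* holds at most one chain per block. This chain lies over a subinterval of the block that starts at $j\delta$, and all its vertex coordinates are multiples of $\xi$. We write $|T|$ for the total number of vertices of a table $T$.

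**Lemma 7.** *Suppose we are given $c$ chains, called raw, each of width at most $2\delta$, with $V$ vertices in total, all aligned. In $\tilde O(V)$ time we can compute a table $T$ such that*

1. *$|T|\le V+O(c)$;*
2. *$T$ tracks every raw point of abscissa at most $1$ with error $(0,\xi)$;*
3. *every vertex of $T$ is dominated by an aligned raw point in the same block.*

*Proof.* Cut the raw chains at the block boundaries. Each chain meets at most four blocks, so this adds $O(c)$ vertices.

In each block that contains vertices, round their heights up to multiples of $\xi$ and take the lower convex hull. Replace the part of the hull to the left of its lowest vertex by a horizontal segment that starts at the left end of the block.

A raw point in the block is a convex combination of at most two of the unrounded vertices. This gives (2). The new left endpoint is dominated by the lowest vertex, and every other vertex is a raw point moved upwards. This gives (3). ∎

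### 4.2 Rounding Many Fractional Choices at Once

**Lemma 8.** *Given points $q_1,\dots,q_k$ in tables $T_1,\dots,T_k$, we can find vertices $q_i'$ of $T_i$ with*
$$\sum_i y(q_i')\le\sum_i y(q_i)\qquad\text{and}\qquad\sum_i\pi(q_i')\ge\sum_i\pi(q_i)-\delta .$$
*This takes $\tilde O(k)$ time if the points are aligned.*

*Proof.* Suppose two of the points lie in the interiors of edges. Move the one on the steeper edge to the left and the other to the right, by equal horizontal distances, until one reaches a vertex. The sum of the abscissae is unchanged, and the sum of the heights does not increase. Aligned points stay aligned.

Repeat until at most one point is interior, and move that point to the left end of its edge. The last move loses at most $\delta$ in abscissa and does not increase the height. ∎

### 4.3 Thinning a Chain

In our tables, heights are $O(MU)$, so all positive slopes lie between $\xi$ and $O(MU/\xi)$.

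**Lemma 9.** *Let $C$ be a chain of width at most $L$ with slopes as above, and let $\eta>0$. In $\tilde O(|C|)$ time we can select $\tilde O(1+\sqrt{L/\eta})$ vertices of $C$, including its endpoints, such that the chain $C'$ through them tracks every point of $C$ with error $(\eta,0)$. Moreover, $C'$ lies on or above $C$.*

*Proof.* Let $\gamma\le1$ be a power of two within a factor of two of $\min\{1,\sqrt{\eta/L}\}$. Scan the edges from left to right and divide them into runs. Extend the current run as long as its width stays at most $\eta/\gamma$ and its last slope stays at most $1+\gamma$ times its first. A run always contains at least one edge. Replace each run by its chord, which lies on or above the run by convexity.

At most $2L\gamma/\eta$ runs end because of their width. Only $\tilde O(1/\gamma)$ end because of their slopes, since each time the first slope becomes positive or grows by a factor of $1+\gamma$.

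A run with one edge is unchanged. Consider a longer run with left endpoint $(x_0,y_0)$ and first slope $\mu$. Each of its points $(x,y)$ satisfies $y\ge y_0+\mu(x-x_0)$. The chord has slope at most $(1+\gamma)\mu$, so its height at
$$x'=x_0+(x-x_0)/(1+\gamma)$$
is at most $y$. Finally, $0\le x-x'\le\gamma(x-x_0)\le\eta$. ∎

We call this operation *thinning with error $\eta$*.

### 4.4 A Random Tree

Assign the groups to the leaves of a complete binary tree of height $H$ by a uniformly random permutation. Let $k_v$ be the number of nodes on the level of $v$. For a solution $z$, let $z_v$ be the sum of its points in the groups below $v$. For an internal node $v$ with children $a$ and $b$, define
$$\phi_v=k_v\,x(z_a)\,x(z_b).$$

**Lemma 10.** *If $x(z)\le1$, then $\sum_v\phi_v\le\Lambda$ with probability at least $3/4$.*

*Proof.* Let $x_i$ be the abscissa of the point that $z$ picks from group $i$. Fix a level with $k$ nodes. The lowest common ancestor of two given groups lies on this level with probability $\frac{M/(2k)}{M-1}\le\frac1k$. Hence the expected sum of $\phi_v$ over the level is at most $\sum_{i<j}x_ix_j\le\frac12$. There are $H$ levels of internal nodes, and $\Lambda\ge2H$. Apply Markov's inequality. ∎

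## 5 An Algorithm with Exponent 2

We call the chain in the block $[0,\delta]$ *light*. Every other block is contained in $[s,2s]$ for exactly one $s=2^i\delta$, and we say that its chain has *scale* $s$.

We compute a table $T_v$ for every node, from the leaves upwards. At a leaf, apply Lemma 7 to the points of its group. At an internal node $v$ with children $a$ and $b$, write $k=k_v$. For each scale $s$, put
$$\lambda=\lambda(k,s)=\frac{\Lambda}{ks\delta}.$$
Generate raw chains by the following steps.

**Step 1.** Output the sum of the light chains of $T_a$ and $T_b$. Both exist, because every table has a point of abscissa $0$.

Perform the next two steps for each scale $s$ that occurs in $T_a$, and again with the roles of $a$ and $b$ exchanged.

**Step 2.** Cut the light chain of $T_b$ at the abscissae $\xi,2\xi,4\xi,\dots$. Keep the piece over $[0,\xi]$, and thin the piece over $[\sigma,2\sigma]$ with error $\sigma/\lambda$. The pieces join into one chain $D$ with $\tilde O(1+\sqrt\lambda)$ vertices. Output $C\oplus D$ for every chain $C$ of scale $s$ in $T_a$.

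**Step 3.** For each scale $s'\le\min\{s,\lambda\delta\}$ that occurs in $T_b$, put $\eta=s'/\lambda$. Thin the chains of scale $s$ in $T_a$ and those of scale $s'$ in $T_b$ with error $\eta$. Output all their pairwise sums.

Apply Lemma 7 to the raw chains to obtain $T_v$. At the root, let $Q$ consist of the left endpoints of the chains.

In Step 3, $\eta$ is a power of two with $\xi\le\delta^3/\Lambda\le\eta\le\delta$. The correctness proof and Lemma 13 use only the following properties of that step, all of which follow from Lemma 9.

- **(P1)** Let $q$ lie on a chain of scale $s$ in $T_a$, and let $q'$ lie on a chain of scale $s'$ in $T_b$. Then the output tracks $q+q'$ with error $(2\eta,2\eta)$.
- **(P2)** Every aligned output point is dominated by the sum of an aligned point of $T_a$ and an aligned point of $T_b$.
- **(P3)** Every output abscissa is at most $4s$, and lies within $3s'$ of the abscissa of a point of $T_a$.

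Property (P2) also holds for Steps 1 and 2.

### Bounding Additive Error

**Lemma 11.** *The set $Q$ satisfies (B).*

*Proof.* Fix $z$ with $x(z)\le1$, and assume $\sum_v\phi_v\le\Lambda$, as in Lemma 10. We show by induction that each $T_v$ tracks $z_v$, and that node $v$ adds at most
$$\left(\frac{2\delta\phi_v}{\Lambda},\ \frac{2\delta\phi_v}{\Lambda}+\xi\right)$$
to the errors of its children. For a leaf, put $\phi_v=0$; the claim is Lemma 7(2).

Let $q_a$ and $q_b$ track $z_a$ and $z_b$. In particular, $x(q_a)\le x(z_a)$ and $x(q_b)\le x(z_b)$. Up to symmetry, there are three cases.

- Both points lie on light chains. Step 1 tracks $q_a+q_b$ without error.
- The chain of $q_a$ has scale $s$, and the chain of $q_b$ is light. Step 2 tracks $q_a+q_b$ with no error in height. Its error in abscissa is at most $x(q_b)/\lambda=\delta ks\,x(q_b)/\Lambda\le\delta\phi_v/\Lambda$.
- The chains have scales $s\ge s'$. Then $kss'\le\phi_v\le\Lambda$, so $s'\le\lambda\delta$ and Step 3 considers this pair of scales. By (P1), both errors are at most $2\eta=2\delta kss'/\Lambda\le2\delta\phi_v/\Lambda$.

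The raw point obtained has abscissa at most $x(z_v)\le1$, so Lemma 7 adds only $(0,\xi)$. This proves the claim.

Summing over all nodes, the root table tracks $z$ with error $(2\delta,\,2\delta+2M\xi)$, and $2M\xi\le\delta$. Moving to the left endpoint of the chain loses at most $\delta$ more in abscissa and does not increase the height. ∎

**Lemma 12.** *The set $Q$ satisfies (A).*

*Proof.* Start with $q$ at the root and descend one level at a time, keeping one aligned point in each table of the current level. On each level, do the following.

1. Use Lemma 8 to move all the points to vertices.
2. Use Lemma 7(3) to replace each vertex by an aligned raw point that dominates it.
3. At internal nodes, use (P2) to replace each raw point by two aligned points in the children's tables.

At the leaves, the raw points are input points, so we end with a solution. The total height never increases. The total profit decreases only in the first operation, by at most $\delta$ on each of the $H+1$ levels.

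Each raw point can be split by redoing the operation that produced it. Recovery therefore takes no longer than the construction. ∎

### Bounding Time Cost

Deep in the tree, we cannot afford to visit every block of every table. The next lemma shows that these tables stay close to the input.

**Lemma 13.** *If $T_u$ contains a point of abscissa $x>0$, then some input point below $u$ has abscissa within $O\big(H(\delta+\Lambda/(k_ux))\big)$ of $x$.*

*Proof.* First consider one step down from an internal node $v$. A point of $T_v$ with abscissa $x$ lies in the same block as some raw point.

If that raw point comes from Step 1 or 2, it is within $\delta$ of an abscissa in a child's table. If it comes from Step 3, it is within $3s'$ of such an abscissa, by (P3). In the latter case $x\le5s$, so $s'\le\Lambda/(k_vs)\le5\Lambda/(k_vx)$. In both cases, a child's table has an abscissa within $15(\delta+\Lambda/(k_vx))$ of $x$.

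Now put $R=30(H+1)(\delta+\Lambda/(k_ux))$. If $x\le2R$, use the input point $(0,0)$. Otherwise, descend from $u$ as above. While the current abscissa is at least $x/2$, each step changes it by at most $R/(H+1)$. So does the last step, from a leaf table to an input point. There are at most $H+1$ steps, so the abscissa stays within $R<x/2$ of $x$. ∎

Fix a level with $k$ nodes and a scale $s$. With $\lambda=\lambda(k,s)$, define
$$K=\min\left\{n(1+\lambda),\ \frac1{\lambda\delta^2}\right\}.$$

**Corollary 14.** *Let $\ell$ be a power of two with $1\le\ell\le\max\{1,\lambda\}$ and $\ell\delta\le s$. Divide $[s,2s]$ into closed windows of width $\ell\delta$. Summed over the $2k$ children of the level, the number of windows that meet a chain of scale $s$ is $\tilde O(K/\ell)$.*

*Proof.* There are $2ks/(\ell\delta)=2\Lambda/(\lambda\delta^2\ell)$ windows in all. By Lemma 13, each window that meets such a chain is within $\tilde O((1+\lambda)\delta)$ of an input point below the same child. Each input point accounts for $\tilde O((1+\lambda)/\ell)$ windows. ∎

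Taking $\ell=1$, the children have $\tilde O(K)$ chains of scale $s$ in total.

Each chain of a child is used without thinning exactly once, in Step 1 or Step 2. We say that the raw chain *inherits* its vertices. Let $W_v$ be the number of raw chains at $v$ plus the number of raw vertices that are not inherited. Lemma 7 gives
$$|T_v|\le|T_a|+|T_b|+O(W_v),$$
and processing $v$ takes $\tilde O(|T_a|+|T_b|+W_v)$ time. Thus the tables on any level have total size $O(n+\sum_vW_v)$, and the whole algorithm takes $\tilde O(n+\sum_vW_v)$ time.

Step 1 contributes $O(M)$ to $\sum_vW_v$. For a fixed level and scale $s$, Step 2 contributes
$$\tilde O\big(K(1+\sqrt\lambda)\big).\tag{1}$$
In Step 3, write $s'=\ell\delta$, so that $1\le\ell\le\lambda$. Each chain of scale $s$ is paired with at most $\ell$ chains of scale $s'$. The thinned chains have $\tilde O(\sqrt{\delta/\eta})=\tilde O(\sqrt{\lambda/\ell})$ vertices. The contribution is therefore
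$$\tilde O\big(K\sqrt{\ell\lambda}\big).\tag{2}$$

If $\lambda<1$, Step 3 is empty and (1) is $\tilde O(n)$. If $\lambda\ge1$, both (1) and (2) are $\tilde O(K\lambda)=\tilde O(1/\delta^2)$. There are only polylogarithmically many choices of level, $s$ and $s'$. We have shown the following.

**Lemma 15.** *The reduced problem can be solved in $\tilde O(n+(1/\varepsilon)^2)$ time in either mode.*

Together with Lemma 6, this proves Theorem 1 and the quadratic case of Theorem 3.

## 6 An Improved Algorithm with a Subquadratic Exponent

The bound (2) is close to $K\lambda$ only when $\ell$ is close to $\lambda$. In that case a block contains few multiples of $\eta$, so convexity saves little and we use a fast convolution instead.

In exact mode, let $\rho$ be any convolution exponent. In weak mode, let $\rho=3/2$. By repeating each convolution logarithmically many times and taking majorities, we may assume that all of them are correct.

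### 6.1 Replacing Step 3 by a Convolution

Fix $s$ and $s'=\ell\delta$, and divide $[s,2s]$ into windows $[u,u+s']$. Recall that $s'=\lambda\eta$. For $0\le i\le\lambda$, define:

- $F[i]$, the lowest height at abscissa $u+i\eta$ among the chains of scale $s$ in $T_a$;
- $G[i]$, the lowest height at abscissa $s'+i\eta$ among the chains of scale $s'$ in $T_b$.

An entry is $\infty$ if there is no such chain. We process only the windows in which $F$ has a finite entry.

**Exact mode.** Round the finite entries up to multiples of $\xi$, obtaining $\tilde F$ and $\tilde G$. After scaling, these are integers with $O(\log(nU/\varepsilon))$ bits, and a sufficiently large integer can represent $\infty$.

**Weak mode.** Let $\tilde F[i]$ be
$$\min_j\big(F[j]+\eta\max\{0,i-j\}\big),$$
rounded up to a multiple of $\eta$, and define $\tilde G$ in the same way. Two scans compute these sequences. They are non-decreasing, and consecutive entries differ by at most $\eta$. After we subtract the first entry and divide by $\eta$, all entries are integers in $[0,\lambda]$, so Lemma 5 applies.

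In either mode, compute the $(\min,+)$-convolution $E$ of $\tilde F$ and $\tilde G$ in $\tilde O(\lambda^\rho)$ time. Output each finite entry as the one-point raw chain $(u+s'+i\eta,\ E[i])$.

**Lemma 16.** *This procedure satisfies (P1), (P2) and (P3).*

*Proof.* For (P1), every chain of a table starts at a multiple of $\eta$ and is non-decreasing. Thus any of its points can be moved along the chain to a multiple of $\eta$, losing at most $\eta$ in abscissa and gaining no height. Also $\tilde F\le F+\eta$ and $\tilde G\le G+\eta$. The total error is at most $(2\eta,2\eta)$.

For (P2), it suffices to show that each finite point $(u+i\eta,\tilde F[i])$ is dominated by an aligned point of $T_a$; the argument for $\tilde G$ is the same. In exact mode, take $(u+i\eta,F[i])$. In weak mode, take $(u+j\eta,F[j])$ for the minimizing $j$. Its height is no larger, and its profit is
$$u+j\eta-F[j]\ \ge\ u+i\eta-\big(F[j]+\eta\max\{0,i-j\}\big)\ \ge\ u+i\eta-\tilde F[i].$$
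For any one output point, a linear scan finds the required indices.

For (P3), the output abscissae lie in $[u+s',u+3s']$, and $T_a$ has an abscissa in $[u,u+s']$. Moreover, $u+3s'\le2s+2s'\le4s$. ∎

Consequently, Lemmas 11–13 and Corollary 14 remain valid if we use this procedure for any of the pairs $(s,s')$. By Corollary 14, its time and output size for one level and one pair of scales are
$$\tilde O\big(K\lambda^\rho/\ell\big).\tag{3}$$

### 6.2 Putting Things Together

Use the original Step 3 if $\ell\le\lambda^{(2\rho-1)/3}$, and the convolution otherwise. Put $\beta=(\rho+1)/3$, so that $1/2<\beta\le1$.

If $\lambda<1$, the cost is $\tilde O(n)$ as before. If $\lambda\ge1$, then (1), and whichever of (2) and (3) we use, are $\tilde O(K\lambda^\beta)$. The minimum of two numbers is at most any weighted geometric mean of them, so
$$K\lambda^\beta\ \le\ (2n\lambda)^{(1-\beta)/2}\left(\frac1{\lambda\delta^2}\right)^{(1+\beta)/2}\lambda^\beta\ =\ (2n)^{\theta}\left(\frac1\delta\right)^{2-2\theta},$$
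where $\theta=(1-\beta)/2=(2-\rho)/6$. Summing over the levels and scales gives the following.

**Lemma 17.** *The reduced problem can be solved with high probability in $\tilde O(n+n^\theta(1/\varepsilon)^{2-2\theta})$ time. Here $\theta=(2-\rho)/6$ in exact mode, for any convolution exponent $\rho$, and $\theta=1/12$ in weak mode.*

Together with Lemma 6, this proves Theorem 2 and completes the proof of Theorem 3.
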